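\documentclass[a4paper,UKenglish]{lipics-v2016}

\usepackage{microtype}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{booktabs}

\newcommand{\gr}{\mathsf{LZ_{gr}}}
\newcommand{\opt}{\mathsf{LZ_{opt}}}

\title{A One-Bit Catastrophe for Greedy LZ77~Encodings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compressor suffers from a one-bit catastrophe if a single bit can turn a compressible string into an incompressible one. This is known to happen for LZ78. LZ77 is regarded as robust, but the theorems behind this opinion count phrases. We prove that the catastrophe does occur, in its extreme form, when the phrases of the greedy LZ77 parsing are written with variable-length codes: there is an infinite binary string $w$ with compression ratio $0$ such that the ratio of $0w$ is at least $1$, even if a Huffman code is built for the input. A similar effect occurs with a sliding window of any sufficiently large fixed size. We also determine the factor by which one edit can enlarge the greedy encoding of a string of length $n$: it is $\Theta(\frac{\log n}{\log\log\log n})$ on constant alphabets and $\Theta(\log n)$ on arbitrary ones. In contrast, changing one letter alters the size of a bit-optimal encoding by only $O(n^{2/3}\log n)$ bits.
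\end{abstract}

\section{Introduction}

One expects two files that differ in a single bit to compress about equally well. In the late 1990s, Lutz and others asked whether this is true for the Lempel--Ziv algorithm LZ78 (see~\cite{LathropStrauss,LagardePerifel}): can the compression ratio of an infinite string change when one bit is put in front of it? Lagarde and Perifel~\cite{LagardePerifel} showed that this \emph{one-bit catastrophe} really happens. They constructed a string $w$ with ratio $0$ such that the ratio of $0w$ is at least $1/6075$.

For LZ77~\cite{LZ77}, the more widely used of the two algorithms, the theory points the other way. Changing one letter in a string of length $n$ adds $O(n^{2/3})$ phrases~\cite{Castelli} (see also~\cite{Fujie}), and one edit at most doubles their number~\cite{Akagi}. Bounds for several edits were obtained in~\cite{Bathie,Inenaga}, and in~\cite{Bathie} they are contrasted with the catastrophe of LZ78. Blocki, Lee, and Yepes-Garcia~\cite{Blocki} proved that, with a window of size $W$, changing one letter alters the output by $O(W^{2/3}\log n)$ bits. They used this to hide the length of a compressed file, in the sense of differential privacy, by a short random padding. Both~\cite{Bathie} and~\cite{Blocki} call for an analysis of further compression schemes.

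All these results either count phrases or spend the same number of bits on each of them. In practice, a phrase is written with variable-length codes, so that a reference to a nearby string is cheaper than a reference to a distant one. The standard model for this is due to Ferragina, Nitto, and Venturini~\cite{FNV}: a phrase of length $\ell$ that is copied from distance $d$ and ends with a letter $c$ occupies $\Theta(\log d+\log\ell+\log c)$ bits.\footnote{Logarithms are binary.} To our knowledge, it has not been determined whether LZ77 has a one-bit catastrophe in this model. We show that it does.

Let $\gr(s)$ and $\opt(s)$ be the sizes in bits of the greedy encoding and of a smallest LZ77 encoding of $s$, and let $\sigma$ be the alphabet size. Table~\ref{tbl} compares our bounds for finite strings with those known for fixed-length codes.

\begin{table}[ht]
\caption{Worst-case effect of changing one letter on the size of the greedy encoding.}
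\begin{center}
\begin{tabular}{r|c|c|c}\hline
codes & difference, $\sigma=O(1)$ & ratio, $\sigma=O(1)$ & ratio, any $\sigma$\\\midrule
fixed-length~\cite{Akagi,Blocki} & $O(n^{2/3}\log n)$ & $O(1)$ & $O(1)$\\
variable-length & $\Theta(n)$ & $\Theta(\frac{\log n}{\log\log\log n})$ & $\Theta(\log n)$\\\hline
\end{tabular}
\label{tbl}
\end{center}
\end{table}

Our main result, Theorem~\ref{InfiniteThm}, gives an infinite binary string $w$ such that the compression ratios of the prefixes of $w$ tend to $0$, while those of $0w$ are at least $1-o(1)$. For asymptotically optimal codes no larger jump is possible. One might hope that a sliding window confines the damage, since the edited letter soon leaves it. Theorem~\ref{WindowThm} refutes this: one letter can raise the ratio of an infinite string from $O(\frac{\log\log W}{\log W})$ to $1-O(\frac{1}{\log\log W})$. Theorems~\ref{UpperThm}, \ref{FiniteThm}, and~\ref{AlphabetThm} give the second row of the table. On the positive side, Theorem~\ref{OptThm} shows that bit-optimal encodings satisfy the same $O(W^{2/3}\log n)$ bound as fixed-length ones. Thus, the catastrophe needs both greedy parsing and variable-length codes.

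Our starting point is Kosolobov's~\cite{Kosolobov} tight analysis of the ratio $\gr(s)/\opt(s)$, which improved the bounds of~\cite{FNV}. In his examples, consecutive words of a Gray code are listed in such a way that the greedy parser copies each of them from a distant dictionary. A better parser cuts the text where neighbouring words differ and copies from nearby. We arrange for this second parsing to be \emph{greedy as well}. The text then carries two interleaved greedy parsings, a cheap one and an expensive one, and a single bit selects between them. For large alphabets, we also adapt the recursive delivery of letters from~\cite{Kosolobov}. Keeping two parsings out of step is not new in itself. It underlies~\cite{LagardePerifel}, and the amplification of a small difference by specially prepared data has been studied in side-channel attacks on DEFLATE~\cite{Song}. In our examples, however, the two parsings have almost the same number of phrases, and the effect comes from the distances.

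Section~\ref{SectPrelim} fixes the model, and Section~\ref{SectUpper} contains the upper bounds. Section~\ref{SectLower} presents the basic construction and settles the case of finite strings on constant alphabets. Infinite strings are treated in Section~\ref{SectInfinite} and large alphabets in Section~\ref{SectAlphabet}. Section~\ref{SectConclusion} lists some questions that remain.

\section{Preliminaries}\label{SectPrelim}

Letters of a string of length $n$ are integers from $[0..n]$. We write $s[i..j]$ for a substring of $s$ and $f^-$ for the string $f$ without its last letter. An \emph{edit} is an insertion, deletion, or substitution of one letter. A \emph{run} is a maximal substring of zeros.

A substring at position $p$ is \emph{old} if it also occurs at a position smaller than $p$ (overlaps are allowed), and \emph{new} otherwise. The empty string is old. If a \emph{window} of size $W$ is specified, only the positions $p-W,\ldots,p-1$ are taken into account. By default there is no window.

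An \emph{LZ77 parsing} splits a string into non-empty \emph{phrases} $f$ such that each $f^-$ is old. In the \emph{greedy} parsing, each phrase is the shortest new prefix of the unparsed part, or the whole unparsed part if the latter is old. We denote the number of greedy phrases of $s$ by $z(s)$. The greedy parsing of a prefix of $s$ follows that of $s$, except that its last phrase may be cut short.

A phrase $f$ is represented by a triple $\langle d,\ell,c\rangle$, where $\ell=|f|$, $c$ is the last letter of $f$, and $d$ is the distance to an earlier occurrence of $f^-$, called the \emph{source} ($d=0$ if $\ell=1$). The three numbers are written with fixed prefix-free codes $e_d,e_\ell,e_c$, each of which spends $\Theta(\log(x+2))$ bits on a number $x$. Elias's codes~\cite{Elias} are examples. The \emph{greedy encoding} uses the greedy parsing and the nearest sources; our lower bounds on its size hold for every choice of sources. An \emph{optimal encoding} has the smallest size over all parsings and sources. For an infinite string $w$, put
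$$
\rho_{\sup}(w)=\limsup_{x\to\infty}\frac{\gr(w[1..x])}{x},\qquad \rho_{\inf}(w)=\liminf_{x\to\infty}\frac{\gr(w[1..x])}{x}.
$$

\begin{lemma}\label{Basic}
The greedy parsing has the following properties.
\begin{enumerate}
\item[(a)] If $f$ starts where a phrase starts, $f^-$ is old, and $f$ is new, then $f$ is that phrase.
\item[(b)] Some phrase ends inside each new substring. At most one phrase starts inside each old substring.
\item[(c)] In a binary string parsed without a window, a substring of length $y\ge2$ overlaps $O(y/\log y)$ phrases.
\end{enumerate}
\end{lemma}
\begin{proof}
Every substring of an old substring is old, which implies (a) and (b). Without a window, all phrases but the last are distinct. Hence $O(\sqrt y)$ of them are shorter than $\frac12\log y$, and at most $2y/\log y$ of the others fit into the substring.
\end{proof}

The next lemma is Shannon's entropy bound. The code in it may depend on the sequence.

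\begin{lemma}\label{Entropy}
If no value appears more than $\mu$ times in a sequence of $M$ numbers, then every prefix-free code spends at least $M\log(M/\mu)$ bits on this sequence.
\end{lemma}

We use two published results, both for parsings without a window.

\begin{lemma}[\cite{Akagi}]\label{Doubling}
If $s'$ is obtained from a non-empty string $s$ by one edit, then $z(s')\le2z(s)$.
\end{lemma}

\begin{lemma}[\cite{Kosolobov}]\label{OptLower}
Every LZ77 encoding of a string $s$ of length $n$ over an alphabet of size $\sigma\ge2$ occupies $\Omega(\log n+z\log\log_\sigma z)$ bits, where $z=z(s)$.
\end{lemma}

\section{Upper Bounds}\label{SectUpper}

The upper bounds for the greedy encoding follow directly from the last two lemmas.

\begin{theorem}\label{UpperThm}
Let $s'$ be obtained by one edit from a string $s$ of length $n$, and let $z=z(s)$. Then $\frac{\gr(s')}{\gr(s)}=O(\log n)$. On constant alphabets, this ratio is $O(\min\{z,\frac{\log n}{\log\log z}\})$ and, hence, $O(\frac{\log n}{\log\log\log n})$.
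\end{theorem}
\begin{proof}
A phrase occupies $O(\log n)$ bits, so $\gr(s')=O(z\log n)$ by Lemma~\ref{Doubling}. The first bound follows from $\gr(s)\ge z$ and the second from Lemma~\ref{OptLower}. Finally, if $z>\frac{\log n}{\log\log\log n}$, then $\log\log z=\Omega(\log\log\log n)$.
\end{proof}

Optimal encodings are far more stable. The counting below is of the kind used for phrases in~\cite{Blocki,Castelli}. The additional observation is that a repaired reference becomes shorter.

\begin{theorem}\label{OptThm}
Suppose that the length of $e_d(x)$ is non-decreasing in $x$. If strings $s$ and $s'$ of length $n$ differ in one letter, then, with a window of size $W\le n$, we have $|\opt(s)-\opt(s')|=O(W^{2/3}\log n)$. The same bound holds for $|\opt(0s)-\opt(s)|$.
\end{theorem}
\begin{proof}
Let the strings differ at position $j$, and take an optimal encoding of $s$. Call a phrase \emph{affected} if it does not contain $j$ but its source does. Its \emph{type} is the interval occupied by the source. Affected phrases start in $[j+1..j+W]$, so all of them but the last have total length at most $W$. At most $\ell$ intervals of length $\ell$ contain $j$. Therefore, there are at most $W^{2/3}$ types of length at most $W^{1/3}$, and at most $W^{2/3}+1$ longer types.

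We turn the encoding into an encoding of $s'$. The first phrase $f$ of each type is cut in two, right after the letter that it copied from position $j$. Every later phrase of this type takes $f^-$ as its source. This source is intact in $s'$ and is nearer than the former one, so the cost does not grow. The phrase containing $j$ is cut after position $j$ and after the letter copied from position $j$, if there is one. We have created $O(W^{2/3})$ phrases of $O(\log n)$ bits each. The first claim follows by symmetry.

Clearly, $\opt(0s)\le\opt(s)+O(1)$. Conversely, replace the first letter of $0s$ with a letter absent from $s$. No source can contain this letter, so removing the first phrase from an optimal encoding of the modified string leaves an encoding of $s$.
\end{proof}

\section{Lower Bound}\label{SectLower}

We need a way to choose where a phrase starts, and a text that remembers this choice. The following lemma, which also holds with a window of size greater than $R$, provides the former.

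\begin{lemma}\label{Switch}
Let $R\ge2$, and let $v$ be a binary string that does not contain $0^{\lfloor R/2\rfloor}$.
\begin{enumerate}
\item[(a)] In any string with the prefix $v\,10^R1$, a greedy phrase ends at the end of this prefix.
\item[(b)] In any string with the prefix $v\,10^R10^R1\,b\,1$, a greedy phrase ends at the letter $b$ if $b=1$, and at the letter following $b$ if $b=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first $\lfloor R/2\rfloor$ zeros of the run form a new substring, so some phrase ends among them. The rest of the run is old, as it also occurs one position earlier. It has at least $\lfloor R/2\rfloor$ zeros, so together with the following $1$ it is new. This proves~(a).

In (b), the next phrase starts with $0^R1$. The only earlier occurrence of this string is followed by $00$. Hence, the phrase is $0^R11$ if $b=1$, and $0^R101$ if $b=0$.
\end{proof}

Fix integers $k\ge2$ and $m\ge3$. A \emph{key} is a binary string of length $m$ that starts with $11$, ends with $1$, and has $1$ at each position divisible by $k$. There are at least $2^{m-m/k-3}$ keys, and none of them contains $0^k$. Choose an ordered set $U$ of $N$ keys and two further keys $\hat u_0,\hat u_1$. For $u\in U$ and $i,t\in[k..2k-1]$, put $X_{u,i}=u0^i1$ and $Y_t=10^t1$, and call $Y_tX_{u,i}$ a \emph{block}. Define
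$$
T=\prod_{t=k}^{2k-1}\ \prod_{u\in U}\ \bigl(Y_tX_{u,2k-1}\cdot Y_tX_{u,2k-2}\cdots Y_tX_{u,k}\bigr),\qquad T_a=a\,\hat u_a0^k1\,T\quad(a\in\{0,1\}).
$$
The part of $T$ with a fixed $t$ is a \emph{pass}. There are $Nk^2$ blocks, each of length at most $m+4k+1$. The unary counter $i$ plays the role of the Gray code in~\cite{Kosolobov}: it makes a block a near copy of its neighbour.

A \emph{dictionary} with entries $e_1,\ldots,e_j$ is the string $0^{2k}e_10^{2k}e_2\cdots e_j0^{2k}$. We use two of them.
\begin{itemize}
\item $D_A$ has the entries $Y_tu$, for all $t$ and all $u\in U$, and the entries $0\hat u_0$ and $1\hat u_1$.
\item $D_B$ has the entries $u0^i11$, in the order opposite to that of the strings $X_{u,i}$ in a pass, and the entries $1\hat u_00^k11$ and $0\hat u_10^k11$.
\end{itemize}
Both have length $O(Nk(m+k))$, and the runs of $D_AD_B$ have length at most $4k+1$.

We say that a key is \emph{written} at the places where it appears explicitly in these definitions. A run is \emph{long} if it has at least $k$ zeros. A long run is \emph{harmless} if it immediately follows a written key or is separated from the previous long run by $1$ or $11$. No key can end right before a run of the second kind, since it would start with $0$ or contain $0^k$. Thus, if $u$ is a key and the zeros following $u$ in an occurrence of $u0^k$ belong to a harmless run, then $u$ is written at this place. By inspection, all long runs of $T_a$, $D_A$, and $D_B$ are harmless, apart from the initial runs of the dictionaries.

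\begin{lemma}\label{Tracks}
Consider a string with a prefix $vT_a$, where $v$ contains one or more copies of $D_A$ and one copy of $D_B$. Suppose that
\begin{itemize}
\item[$(*)$] for each $u\in U\cup\{\hat u_0,\hat u_1\}$, every occurrence of $u0^k$ in $va$ starts at a place where $u$ is written in one of these copies.
\end{itemize}
Then the greedy parsing behaves as follows.
\begin{enumerate}
\item[(A)] If a phrase starts at the first letter of $T_a$, then $a\hat u_a0^k1$ and all blocks are phrases. A block with $i<2k-1$ has a source at distance at most $m+4k+1$. Every block has a source in each copy of $D_A$.
\item[(B)] If a phrase starts at the second letter of $T_a$, then $\hat u_a0^k1Y_k$ is a phrase, and so is each substring $X_{u,i}Y_t$ that joins two consecutive blocks. Each of the latter phrases has a unique source, which lies in $D_B$, and at most $k$ of them have the same distance.
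\end{enumerate}
\end{lemma}
\begin{proof}
By $(*)$ and the observation above, a string $u0^k$ occurs in $vT_a$ only where $u$ is written. We check the conditions of Lemma~\ref{Basic}(a) for each announced phrase $f$.

(A) Let $f=a\hat u_a0^k1$. Then $f^-$ occurs in $D_A$. The key $\hat u_a$ is followed by at least $2k$ zeros in $D_A$ and is preceded by $1-a$ in $D_B$, so $f$ is new.

Let $f=Y_tu0^i1$. Then $f^-$ occurs at the entry $Y_tu$ of $D_A$. If $i<2k-1$, it is also a prefix of the previous block. An earlier occurrence of $f$ would contain a written $u$ followed by exactly $i$ zeros. This rules out $D_A$. In $D_B$, the key $u$ is preceded by $0$, whereas $Y_t$ ends with $1$. In an earlier pass, $X_{u,i}$ is preceded by $Y_{t'}$ with $t'<t$. Hence, $f$ is new.

(B) Let $f=X_{u,i}Y_t=u0^i110^t1$. An earlier occurrence of $f^-$ starts either at the entry $u0^i11$ of $D_B$ or at $X_{u,i}$ in an earlier pass. In an earlier pass, $X_{u,i}$ is followed by $Y_{t'}$ with $t'<t$, so $f^-$ does not occur there. In $D_B$ it does occur, and it is followed by $0$ because $t<2k$. Thus, $f^-$ has a unique source and $f$ is new. The same argument, with the entry containing $\hat u_a$, applies to $\hat u_a0^k1Y_k$.

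Within one pass, the phrases move to the right while their sources move to the left, so the distances are distinct. There are $k$ passes.
\end{proof}

We refer to the parsings in (A) and (B) as \emph{track A} and \emph{track B}.

\begin{theorem}\label{FiniteThm}
There is a constant $z_0$ such that, whenever $z_0\le z\le n/\log n$, there are binary strings $s_0,s_1$ of length $n$ that differ in one letter and satisfy $z(s_1)=\Theta(z)$,
$$
\gr(s_1)=O(\log n+z\log\log z),\qquad \gr(s_0)=\Omega(z\log n).
$$
In particular, $\frac{\gr(s_0)}{\gr(s_1)}=\Omega(\min\{z,\frac{\log n}{\log\log z}\})$.
\end{theorem}
\begin{proof}
Put $k=m=\lceil\log z\rceil+6$, $N=\lfloor z/(100m^2)\rfloor$, and $R=8k+4$. There are at least $4z$ keys; choose $N+2$ of them different from $1^m$. The dictionaries have length $O(z)$, and $T$ consists of $\Theta(z)$ blocks. Define
$$
s_b=D_A\,D_B\cdot1^L\cdot D_A\cdot10^R10^R1\,b\cdot T_1,
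$$
where $L$ is such that $|s_b|=n$. If $z_0$ is large enough, then $|T|\le n/10$ and $L\ge n/2$.

The initial run of $D_B$ merges with the last run of $D_A$. So the only long runs that are not harmless are the initial runs of the two copies of $D_A$. One of them starts the string and the other is preceded by $1^m$, so $(*)$ holds. By Lemma~\ref{Switch}(b), the parsing of $s_1$ takes track A and that of $s_0$ takes track B. In $s_0$, therefore, $\Theta(z)$ phrases have their sources at distance at least $L$, which gives $\gr(s_0)=\Omega(z\log n)$.

Consider $s_1$. By Lemma~\ref{Basic}(c), the prefix $D_AD_B$ contains $O(z/\log z)$ phrases, and each of them occupies $O(\log z)$ bits. The second copy of $D_A$ is old, and so are the substrings $1^L$ and $0^R$ without their first letters. By Lemma~\ref{Basic}(b), only $O(1)$ further phrases precede the first block; they occupy $O(\log n)$ bits. The $Nk$ blocks with $i=2k-1$ have sources in the second copy of $D_A$, at distance $O(z\log z)$. They occupy $O(Nk\log z)=O(z)$ bits in total. Each of the remaining blocks occupies $O(\log m)=O(\log\log z)$ bits.
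\end{proof}

Taking $z=\lceil\log n\rceil$ and $z=\lfloor n/\log n\rfloor$, we obtain the following corollary. Its upper bounds come from Theorem~\ref{UpperThm} and from the standard estimate $z(s)=O(n/\log n)$.

\begin{corollary}
On a constant alphabet with at least two letters, the largest factor by which changing one letter can increase $\gr$ is $\Theta(\frac{\log n}{\log\log\log n})$, and the largest increase is $\Theta(n)$ bits.
\end{corollary}

\section{Infinite Strings}\label{SectInfinite}

We now turn to the original form of the question. The string is built in stages. At each stage we repeat a prefix of $0w$ that is new in $w$. This prefix is old in $0w$, so the two parsings enter different tracks.

\begin{theorem}\label{InfiniteThm}
There is an infinite binary string $w$ such that $\rho_{\sup}(w)=0$ and $\rho_{\inf}(0w)\ge1$.
\end{theorem}
\begin{proof}
We define prefixes $v_4,v_5,\ldots$ of $w$, of lengths $n_r=|v_r|$, with the following invariant. The string $v_r$ ends with $1$ and has a proper prefix $h_{r-1}$ ending with $10^{3^{r-1}}1$, and all other runs of $0v_r$ are shorter than $3^{r-1}$. We start with $h_3=10^{27}1$ and $v_4=h_31$.

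\emph{Stage $r$.} Put
$$
k=r,\qquad m=\Bigl\lceil\tfrac{r}{r-1}(\log n_r+5)\Bigr\rceil,\qquad N=\Bigl\lceil\frac{n_r}{m\,r^{3/2}}\Bigr\rceil.
$$
There are at least $4n_r$ keys, so we can choose $N+2$ keys that do not occur in $0v_r$. Build $D_A,D_B,T_0,T_1$ from them, and let
$$
h_r=v_r\,D_AD_B\,10^{3^r}1,\qquad Q=0h_{r-1}.
$$
The suffix $Q$ of $h_rQ$ is new. Indeed, the runs of $D_AD_B$ have length at most $4r+1<3^{r-1}$. So $10^{3^{r-1}}1$ occurs in $h_rQ$ only at the end of the prefix $h_{r-1}$ and at the end of $Q$. An earlier occurrence of $Q$ would have to end where the prefix $h_{r-1}$ ends, but $|Q|>|h_{r-1}|$.

Let $P$ be the shortest prefix of this suffix $Q$ that is new. It is a proper prefix of $0v_r$. Let $a$ be the letter for which $Pa$ is not a prefix of $0v_r$, and define
$$
v_{r+1}=h_r\,P\,T_a.
$$
The runs in $PT_a$ have length at most $3^{r-1}+1$, so the invariant is preserved.

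\emph{The two parsings.} By Lemma~\ref{Switch}(a), a phrase starts at $P$ in both $w$ and $0w$. In $w$, this phrase is $P$ by definition. In $0w$, the string $P$ is old because it is a prefix of $0w$. The string $Pa$ is new there: it is not a prefix of $0w$, and any other earlier occurrence would give an earlier occurrence of $P$ in $w$. So the phrase in $0w$ is $Pa$.

Let us verify $(*)$ for both strings. Suppose that a key $u$ of this stage is followed by a long run that is not harmless. This run lies in $0v_r$, is the initial run of $D_A$, or lies in $Pa$. In the first two cases, $u$ occurs in $0v_r$. In the third, $u$ lies in the substring $1P$ that follows $0^{3^r}$. Since $u$ starts with $11$ and $P$ starts with $0$, the key lies in $P$ and, hence, again occurs in $0v_r$. This contradicts the choice of the keys. Thus, at every stage, $w$ takes track A and $0w$ takes track B.

\emph{Lengths.} We have $n_{r+1}\ge Nk^2m\ge n_r\sqrt r$. Hence $\log n_r=\Omega(r\log r)$, which implies $k=o(m)$ and $3^r=O(n_r/\sqrt r)$. The dictionaries have length $O(Nkm)=O(n_r/\sqrt r)$. Also, $|P|\le|h_{r-1}|+1=O(n_{r-1})=O(n_r/\sqrt r)$. So the part of the stage that precedes its first block has length $O(n_r/\sqrt r)$; we call this part the \emph{preamble}. It follows that $n_{r+1}=(1+o(1))n_r\sqrt r$. The blocks and the phrases of track B have length $(1+o(1))m=(1+o(1))\log n_r$.

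\emph{The string $w$.} Let $n_r<x\le n_{r+1}$, and consider the part of a stage $q\le r$ that lies in $w[1..x]$. A phrase of this stage occupies $O(\log n_q)$ bits. By Lemma~\ref{Basic}(c), the preamble therefore costs $O(n_q/\sqrt q)$ bits. Among the first $j$ blocks, at most $j/k+1$ cost $O(m)$ bits each, and the others cost $O(\log m)$ bits each. Together they cost $o(jm)+O(m)$ bits. Thus, the stage contributes at most $\epsilon_q\min\{x,n_{q+1}\}$ bits, where $\epsilon_q\to0$. Since $n_{q+1}\ge2n_q$, the sum over all stages is $o(x)$. The last phrase of the prefix adds $O(\log x)$ bits. Hence, $\rho_{\sup}(w)=0$.

\emph{The string $0w$.} For the same $x$, consider the phrases $X_{u,i}Y_t$ of the stages $r-1$ and $r$ that lie in $0w[1..x]$. They cover all but $n_{r-1}+O(n_r/\sqrt r)=o(x)$ letters of this prefix, and each has length at most $(1+o(1))\log x$. So their number $M$ is at least $(1-o(1))x/\log x$. By Lemma~\ref{Tracks}(B), no distance appears more than $2r=O(\log x)$ times among them. By Lemma~\ref{Entropy}, these distances alone occupy at least $M\log\frac{M}{2r}\ge(1-o(1))x$ bits.
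\end{proof}

\begin{remark}
The constant $1$ cannot be improved. Since its phrases are distinct, a binary string of length $n$ has $z\le(1+o(1))n/\log n$ greedy phrases~\cite{LZ76}. Their lengths and last letters occupy $O(z\log\frac nz)=o(n)$ bits. So if $e_d(x)$ has length $(1+o(1))\log x$, as Elias's $\delta$-code does, then every infinite binary string has $\rho_{\sup}\le1$. By Theorem~\ref{OptThm}, optimal encodings with this code compress both $w$ and $0w$ to ratio $0$.
\end{remark}

With a window, the parser cannot look back at the edited letter, so the two tracks have to stay apart forever on their own. In return, the window makes old strings new again. This allows us to alternate two passes, each serving as the dictionary for the other.

\begin{theorem}\label{WindowThm}
For every sufficiently large $W$, there are eventually periodic infinite binary strings $w_0,w_1$ that differ in one letter and, with a window of size $W$, satisfy
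$$
\rho_{\sup}(w_1)=O\Bigl(\frac{\log\log W}{\log W}\Bigr),\qquad \rho_{\inf}(w_0)\ge1-O\Bigl(\frac1{\log\log W}\Bigr).
$$
\end{theorem}
\begin{proof}
Let $\lambda=\log W$, let $k=\Theta(\lambda/\log\lambda)$ be even, and put $m=\lceil\frac{k}{k-1}(\lambda+3)\rceil=\lambda+O(\log\lambda)$. There are at least $W$ keys. The \emph{round} of a key $u$ is the sequence of $k+1$ strings
$$
Z_{u,0}=u0^{2k},\qquad Z_{u,i}=u0^{2k-i}1\quad(i=1,\ldots,k).
$$
Put $\Lambda=\sum_{i=0}^k(|Z_{u,i}|+1)=\Theta(k\lambda)$, and choose an odd $g$ with $5g\Lambda\le W<6g\Lambda$. Take three disjoint lists of $g$ keys each. Here a \emph{pass} consists of the rounds of all these keys, list after list. The passes are numbered from $0$, and in the odd passes each list is reversed.

Let $Z_1,Z_2,\ldots$ be the resulting infinite sequence of strings. A pass contains $M=3g(k+1)$ of them, an odd number. Put $c_j=(j+1)\bmod2$, so that $c_{M+1}=1$. With $R=4k+4$, define
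$$
w_b=c_1Z_1\cdots c_MZ_M\cdot10^R10^R1\,b\cdot c_{M+1}Z_{M+1}\,c_{M+2}Z_{M+2}\cdots.
$$
Every $Z_j$, including $Z_M$, is followed by the letter $c_{j+1}$. All long runs are harmless, and no string of a round is a prefix of another. Therefore, each $Z_{u,i}$ occurs exactly once per pass and nowhere else.

Let $j>M$, and let $Z_{j'}$ be the occurrence of the string $Z_j$ in the previous pass. If its key had index $x\in[0..g-1]$ in its list in that pass, then the two occurrences are $4g-1-2x$ rounds apart. Hence, $j-j'$ is odd, so $c_{j'}\ne c_j$ and $c_{j'+1}\ne c_{j+1}$. The distance between the occurrences is $(4g-1-2x)\Lambda$, plus $2R+4$ if $j'\le M$. This is at most $W-\Lambda$. All still earlier occurrences are at distance at least $6g\Lambda>W$. Thus, $Z_j$ is old, with the unique source $Z_{j'}$, while both $c_jZ_j$ and $Z_jc_{j+1}$ are new.

Next, we show that $(c_jZ_j)^-$ is old. Let $Z_j=Z_{u,i}$. If $i\ge2$, then $(c_jZ_j)^-$ is a prefix of $c_{j-2}Z_{j-2}$, at distance $O(\lambda)$. If $i\in\{0,1\}$, it equals $c_ju0^{2k-1}$. In the previous pass, $Z_{u,1-i}$ has index $j'\pm1$ and is therefore preceded by the letter $c_j$. This gives a source within the window.

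By Lemmas~\ref{Switch}(b) and~\ref{Basic}(a), the strings $c_jZ_j$ with $j>M$ are phrases of $w_1$, and the strings $Z_jc_{j+1}$ with $j>M$ are phrases of $w_0$. In $w_1$, a round costs $O(\lambda+k\log\lambda)=O(\lambda)$ bits, so $\rho_{\sup}(w_1)=O(1/k)$. In $w_0$, in each pass with number at least $2$, the distances take $g$ values equally often. By Lemma~\ref{Entropy}, they cost at least $\log g=\lambda-O(\log\lambda)$ bits per phrase on average. The phrases have length $\lambda+O(\lambda/\log\lambda)$, and the bound on $\rho_{\inf}(w_0)$ follows.
\end{proof}

\begin{remark}
Theorems~\ref{InfiniteThm} and~\ref{WindowThm} remain true if $e_d,e_\ell,e_c$ are Huffman codes built for the prefix of length $x$ being compressed, and are stored in $O(\log x)$ bits per distinct value. The lower bounds used only Lemma~\ref{Entropy}. For the upper bounds, a Huffman code is no worse than an Elias code on the same numbers, so it remains to bound the stored tables. In the first theorem, all but $o(x/\log x)$ phrases of $w[1..x]$ have $d,\ell=O(\log x)$. In the second, the number of distinct values is bounded independently of $x$. In both cases the tables occupy $o(x)$ bits.
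\end{remark}

\begin{remark}
The padding in~\cite{Blocki} is proportional to the largest change in the compressed size that one letter can cause. By Theorem~\ref{WindowThm}, for the greedy encoding with variable-length codes this padding is linear in the input length, even when $W$ is fixed. Theorem~\ref{OptThm} shows that an optimal parser, such as that of~\cite{FNV}, brings it back to $O(W^{2/3}\log n)$ for fixed privacy parameters.
\end{remark}

\section{Arbitrary Alphabets}\label{SectAlphabet}

To attain the bound $O(\log n)$ of Theorem~\ref{UpperThm}, the cheap track must spend $O(1)$ bits per phrase on average. In~\cite{Kosolobov}, such a cost is achieved by handing letters down a recursive structure, so that long references are rare. A greedy parser cannot repeatedly copy single letters in this way, because every phrase must be new. We therefore hand letters down in pairs, and each pair identifies its place in the recursion.

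\begin{theorem}\label{AlphabetThm}
For every sufficiently large $n$, there are strings $s,s'$ of length $n$ over an alphabet of size $O(\log n)$ that differ in one letter and satisfy $\frac{\gr(s')}{\gr(s)}=\Omega(\log n)$.
\end{theorem}
\begin{proof}
Put $h=\lceil\log\log n\rceil$. We use the following distinct letters:
\begin{itemize}
\item $0,e,\$,p,q,p',q',g_1,g_2,g_3,g_4$, with constant codes;
\item the \emph{separators} $\#_{i,j}$ of \emph{level} $i$, for $i\in[1..h+1]$ and $j\in[1..2^{i+2}]$, with codes $O(2^i)$;
\item $x_j$ and $y_j$, for $j\in[1..2^h]$.
\end{itemize}
The strings $x_jp$ and $y_jq$ are called \emph{tokens}.

\emph{The recursion.} We build a tree whose nodes of level $i$ are ordered pairs $(I,J)$ of sets of $2^i$ tokens. The root has level $h$ and consists of the $x$-tokens and the $y$-tokens. For a node $(I,J)$ of level $i\ge1$, split each of $I$ and $J$ into halves. The children are the four pairs $(J',I')$, where $J'$ is a half of $J$ and $I'$ is a half of $I$. Any $x$-token and $y$-token lie together in exactly one node of each level.

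A node $(I,J)$ of level $i$ owns $2^i$ \emph{pieces}. These are strings $\alpha\#\beta$, where $\alpha\in I$, $\beta\in J$, and $\#$ is a separator of level $i+1$; each token of the node is in exactly one piece. The root owns the pieces $x_jp\,\#_{h+1,j}\,y_jq$. Let $H$ be the list of these pieces, with $\$$ before and after each of them.

The \emph{segment} of a node $(I,J)$ of level $i\ge1$ is defined as follows. For each child $(J',I')$, fix a perfect matching between $J'$ and $I'$. For each matched pair $(\beta,\alpha)$, write the piece that ends with $\beta$ and then the piece that starts with $\alpha$. This gives $2^{i+2}$ pieces in all. Insert $\#_{i,j}$ after the $j$th of them, except for the last one, after which insert $e$. For each matched pair, a string $\beta\#_{i,j}\alpha$ arises at the junction of its two pieces. These strings are the pieces of the corresponding child.

Let $S$ be the letter $e$ followed by all segments in preorder. Thus,
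$$
S=\tau_0\pi_1\tau_1\pi_2\tau_2\cdots\pi_M\tau_M,
$$
where the $\pi_j$ are pieces, the $\tau_j$ are letters, and $M=\sum_{i=1}^h4^{h-i}2^{i+2}=\Theta(4^h)$. The same summation shows that the segments of a subtree rooted at level $i$ have total length $O(4^i)$.

Obtain $H',S'$ from $H,S$ by replacing $p$ with $p'$, and $H'',S''$ by replacing $q$ with $q'$. Define
$$
s=H'g_1g_1S'\cdot H''g_2g_2S''\cdot0^L\cdot Hg_3g_3S,
$$
where $L=n-O(\log^2n)$ is such that $|s|=n$. The string $s'$ has $g_4$ in place of the second $g_3$.

\emph{Occurrences of pieces.} Let $\pi_j$ be a piece of a node $\nu$ of level $i$. It contains both $p$ and $q$, so it occurs only in $H$ and $S$. Its separator has level $i+1$. In $S$, such a separator stands either between two pieces in a segment of level $i+1$, or inside a piece in a segment of level $i$. In both cases, the two adjacent tokens belong to the node of that segment, and so they determine this node.

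Consequently, $\pi_j$ occurs only in the segment of $\nu$ and once in the segment of its parent (in $H$, if $\nu$ is the root). The latter occurrence is at distance $O(4^i)$, and it is surrounded by separators of level $i+2$ (by letters $\$$, for the root). The occurrences in the segment of $\nu$ are preceded by pairwise distinct letters and followed by pairwise distinct letters, all of which are $e$ or separators of level $i$. Hence, $\pi_j$ is old, while $\pi_j\tau_j$ and $\tau_{j-1}\pi_j$ are new. The same reasoning applies to $S'$ and $S''$.

\emph{The string $s$.} In each of the three parts, the first occurrence of its letter $g_l$ is new and ends a phrase. The next phrase is $g_le$, and then the strings $\pi_j\tau_j$ (or their primed versions) are phrases. In a segment of level $i$, such a phrase has length $6$, distance $O(4^i)$, and a last letter with code $O(2^i)$. So it occupies $O(i)$ bits, and all these phrases together occupy
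$$
O\Bigl(\sum_{i=1}^h4^{h-i}2^{i}\,i\Bigr)=O(4^h)=O(\log^2n)
$$
bits. There are $O(2^h)$ other phrases, of $O(\log n)$ bits each. Thus, $\gr(s)=O(\log^2n)$.

\emph{The string $s'$.} The letter $g_4$ ends a phrase, so the next phrase starts at $\tau_0$. Let $f=\tau_{j-1}\pi_j$; we know that $f$ is new. If $f$ ends with $p$, then $f^-$ contains no $p$ and therefore occurs in $S'$. Similarly, if $f$ ends with $q$, then $f^-$ occurs in $S''$. Hence, all $M$ strings $\tau_{j-1}\pi_j$ are phrases. After $0^L$, every $x$-letter is followed by $p$ and every $y$-letter by $q$. An earlier occurrence of $f^-$ in this part would thus extend to an earlier occurrence of $f$, which is impossible. So all sources are at distance at least $L$, and $\gr(s')=\Omega(M\log L)=\Omega(\log^3n)$.
\end{proof}

\section{Concluding Remarks}\label{SectConclusion}

The robustness of the number of LZ77 phrases does not carry over to the size of the greedy encoding. With variable-length codes, one bit can change the compression ratio from $0$ to $1$, and the worst-case factor for finite strings has the same order as the gap between the greedy and optimal encodings found in~\cite{Kosolobov}. We do not know whether the bound of Theorem~\ref{OptThm} is tight, nor the exact worst-case factor for alphabets whose size is unbounded but $o(\log n)$.

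Our theorems concern the original LZ77 with triples, exact greedy parsing, and codes that treat each phrase separately. They make no claim about particular programs. Most implementations use the pairs of~\cite{StorerSzymanski}, a limited lookahead, and context-dependent coding of distances. It would be useful to know whether a parser with a short lookahead can avoid the catastrophe, and what the largest effect of one letter on DEFLATE or LZMA is.

\end{document}
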